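\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\LS}{\mathcal{LS}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Local smoothing below $C^{1,1}$]{Sharp local smoothing estimates for wave operators with coefficients below $C^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $L^p\to L^q$ local smoothing problem, up to the endpoint, for wave equations with time-independent $C^s$ coefficients, $1\le s<2$, in every dimension $n\ge2$ and for all $1\le p\le q\le\infty$. The positive result comes from a sharp Strichartz estimate. Its optimality comes from a cascade of lenses which turns bounded data into a concentrated pulse.
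\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $1\le s<2$. By a \emph{$C^s$ matrix} we mean a real symmetric, uniformly positive definite matrix $g=(g^{ij})$ on $\R^n$ whose entries are bounded and Lipschitz if $s=1$, and have finite $C^{1,s-1}$ norm if $s>1$. Put
\[
L=-\sum_{i,j}\partial_i g^{ij}\partial_j,\qquad P=\sqrt L,\qquad \Box=\partial_t^2+L .
\]
For $1\le p\le q\le\infty$ and $\alpha\ge0$, we denote by $\LS(p\to q;\alpha)$ the local smoothing estimate
\[
\big\|e^{itP}(1+L)^{-\alpha/2}f\big\|_{L^q([1,2]\times\R^n)}\le C\|f\|_p,\qquad f\in L^2\cap L^p .
\]

For $L=-\Delta$, Sogge \cite{So} conjectured that $\LS(p\to p;\alpha)$ holds at $p=2n/(n-1)$ for every $\alpha>0$, and Schlag and Sogge \cite{ScSo} introduced the off-diagonal problem. In the plane, J.~Lee \cite{Le} reached $\alpha>1/16$ by a trilinear method, and Guth, Wang and Zhang \cite{GWZ} proved the conjecture. A proof in all dimensions has now been given by OpenAI \cite{OA}, see also \cite{Wa}. For smooth variable coefficients we refer to \cite{BHS,GLMX,MS}.

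The question remains how much of this theory survives in a rough medium. For $C^{1,1}$ coefficients, Hassell and Rozendaal \cite{HR} obtained sharp fixed-time bounds in a range of $p$, and Rozendaal and Schippa \cite{RS} obtained local smoothing, with any loss above $3/16$ in $L^4(\R^2)$. D.~Lee and Rose \cite{LR} showed that the whole Euclidean range persists for coefficients of bounded variation when the variables separate. For general coefficients below $C^{1,1}$, the only estimates that we know of are consequences of $L^2$ theory. We determine the answer in this case. Define
\begin{gather*}
d_s=1+\frac{2(n-1)}{2+s},\qquad
\sigma_s(q)=\max\Big\{0,\ d_s\Big(\frac12-\frac1q\Big),\ \frac n2-\frac{n+1}q\Big\},\\
\alpha_s(p,q)=n\max\Big\{0,\frac1p-\frac12\Big\}+\sigma_s(q).
\end{gather*}
The last two entries of $\sigma_s$ agree at
\[
q_s=2+\frac{2(2+s)}{s(n-1)} .
\]

\begin{thm}\label{thm:pos}
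For every $C^s$ matrix and all $1\le p\le q\le\infty$, the estimate $\LS(p\to q;\alpha)$ holds if $\alpha>\alpha_s(p,q)$.
\end{thm}

For $q\le 2(n+1)/(n-1)$ this follows from the Strichartz estimates of Tataru \cite{Ta}. For larger finite $q$ it is stronger than what interpolation gives, and for $q\ge q_s$ the $L^2\to L^q$ exponent is the Euclidean one. The exponent $q_1$ also appears in the spectral cluster problem for Lipschitz metrics, which Koch, Smith and Tataru \cite{KST} treated sharply in the plane and partially in higher dimensions. We smooth the coefficients and work on short time intervals, as in \cite{Ta}, and we let the length of the intervals depend on the height of the solution, an idea found in \cite{KST}. On each interval we combine commutator estimates in the spirit of \cite{KT} with the level set form of the $TT^*$ argument \cite{To,Bo}.

Theorem \ref{thm:pos} passes through $L^2$, so it makes no real use of the hypothesis $f\in L^p$ when $p>2$. Our main result is that it is nevertheless optimal for every pair $(p,q)$.

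\begin{thm}\label{thm:neg}
There is a $C^s$ matrix for which $\LS(p\to q;\alpha)$ fails whenever $1\le p\le q\le\infty$ and $0\le\alpha<\alpha_s(p,q)$. It can be taken arbitrarily close to the identity $I$ in $C^s$, equal to $I$ outside a compact set, and smooth outside a line segment.
\end{thm}

\begin{cor}\label{cor}
\emph{(i)} For $p\ge2$, the critical order for $\LS(p\to p;\alpha)$ in the class of $C^s$ matrices is $\sigma_s(p)$. In $L^4(\R^2)$ it equals $(4+s)/(8+4s)$.

\emph{(ii)} There is a matrix, belonging to $C^s$ for every $s<2$, whose critical order for each $(p,q)$ is $\alpha_2(p,q)=\lim_{s\uparrow2}\alpha_s(p,q)$.
\end{cor}

Thus the critical order in $L^4(\R^2)$ tends to $3/8$ as $s\uparrow2$. This exceeds the Euclidean fixed-time loss $1/4$, and it is twice the bound of \cite{RS} for $C^{1,1}$. Unlike the Strichartz exponents, the local smoothing exponents jump at $C^{1,1}$.

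Smith and Sogge \cite{SS} and Smith and Tataru \cite{ST} showed that a rough metric can confine a pulse of frequency $\lambda$ to a very thin guide. Their solutions are already concentrated at time zero, so they give no information on $L^p\to L^p$ bounds. For Theorem \ref{thm:neg} we must produce such a pulse, with almost no loss of energy, from data spread over a set of almost unit volume. We send about $\lambda^{1-\epsilon}$ pulses of thickness $1/\lambda$ through a cascade of lenses, along routes of different lengths, so that they all arrive together. The cascade is an optical version of the baker's map, and the recombination of delayed pulses is the principle of time-reversal focusing in acoustics \cite{Fi}.

We do not decide the endpoint $\alpha=\alpha_s(p,q)$, and we do not treat $s<1$ or the class $C^{1,1}$ itself.

We write $X\lesssim Y$ or $X=O(Y)$ for an inequality whose constant does not depend on the frequency $\lambda$ or on the parameters $\theta$, $t_1$, $K$ introduced below. The letter $N$ denotes an arbitrarily large number, and $D=-i\partial$.

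\section{Reduction to a Strichartz estimate}

We use two standard facts. The operator $\cos(tP)$ has finite propagation speed. Also, the Gaussian bounds for the heat kernel imply that for even $\chi\in C_c^\infty(\R)$ and all $\lambda>0$,
\begin{equation}\label{ker}
|\chi(P/\lambda)(x,x')|\lesssim\lambda^n(1+\lambda|x-x'|)^{-N},
\end{equation}
uniformly for $\chi$ in bounded subsets of $C_c^\infty$, see for example \cite{KP}. In this section we deduce Theorem \ref{thm:pos} from the following proposition.

\begin{prop}\label{prop:str}
Let $\lambda\ge2$. Suppose that for $1\le t\le2$ the function $v(t,\cdot)$ has Fourier support in $\lambda/2\le|\xi|\le2\lambda$ and
\begin{equation}\label{norm}
\|v(t)\|_2+\lambda^{-1}\|\partial_tv(t)\|_2+\lambda^{-1}\|\Box v(t)\|_2\le1 .
\end{equation}
Then $\|v\|_{L^{q_s}([1,2]\times\R^n)}\lesssim\lambda^{\sigma_s(q_s)}\log\lambda$.
\end{prop}

\begin{lem}
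Proposition \ref{prop:str} implies Theorem \ref{thm:pos}.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(0,\infty)$, $\lambda\ge2$, $\|f\|_2=1$ and $u=e^{itP}\chi(P/\lambda)f$. Then $\|u\|_2\lesssim1$ and $\|\nabla_{t,x}u\|_2\lesssim\lambda$. Let $S_\mu$ be the Euclidean Littlewood--Paley projection to frequency $\mu\ge2$. Since $P$ maps $L^2$ to $H^{-1}$, we have $\|\partial_tS_\mu u\|_2\lesssim\min(\mu,\lambda)$. Moreover
\[
\Box S_\mu u=-\sum(\partial_ig^{ij})S_\mu\partial_ju-\sum[g^{ij},\partial_iS_\mu]\partial_ju .
\]
As $g$ is Lipschitz, this is $O(\|\nabla u\|_2)$ in $L^2$. It is also $O(\mu\|u\|_2)$, because $[g^{ij},\partial_iS_\mu]\partial_j=[g^{ij},\partial_i\partial_jS_\mu]+\partial_iS_\mu(\partial_jg^{ij})$. So the left side of \eqref{norm}, formed with $S_\mu u$ and $\mu$, is $O(\min(1,\lambda/\mu))$. Since
\[
0<\sigma_s(q_s)\le\frac{2n+1}{2n+4}<1,
\]
we may sum in $\mu$, using Bernstein's inequality for bounded frequencies, and obtain $\|u\|_{L^{q_s}}\lesssim\lambda^{\sigma_s(q_s)}\log\lambda$. By \eqref{ker} we have $\|u\|_\infty\lesssim\lambda^{n/2}$. Interpolation gives
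\begin{equation}\label{dyad}
\|e^{itP}\chi(P/\lambda)f\|_{L^q([1,2]\times\R^n)}\lesssim\lambda^{\alpha_s(p,q)}(\log\lambda)\|f\|_p
\end{equation}
for $p=2\le q$. By \eqref{ker} this extends to $p\le2\le q$.

For $1\le t\le 2$, the Fourier transform of $F(\tau)=e^{it|\tau|}\chi(|\tau|/\lambda)$ at a point $t'$ with $|t'|\ge3$ is $O((\lambda|t'|)^{-N})$. Express $F(P)$ through $\cos(t'P)$ and compose on both sides with $\tilde\chi(P/\lambda)$, where $\tilde\chi\chi=\chi$. Finite propagation speed and \eqref{ker} show that the kernel of $F(P)$ is $O((\lambda|x-x'|)^{-N})$ for $|x-x'|\ge C$. Hence, for $p\le q$, it suffices to prove \eqref{dyad} with the input and the output restricted to unit cubes. H\"older's inequality then gives the cases $p>2$ and $q<2$.

Summing \eqref{dyad} over dyadic $\lambda\ge2$ handles the high frequencies. For the low frequencies write $e^{itP}=1+(e^{itP}-1)$. By \eqref{ker}, the first term is bounded from $L^p$ to $L^q$, and the part of the second at frequency $\lambda\lesssim1$ has norm $O(\lambda)$.
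\end{proof}

\section{Proof of Theorem \ref{thm:pos}.}

It remains to prove Proposition \ref{prop:str}.

\subsection{}
We first factor the equation. Let $c(x,\xi)$ be supported in $|\xi|\le8\lambda$ with $|\partial_\xi^\gamma c|\lesssim\lambda^{-|\gamma|}$. A Fourier series in $\xi$ expresses $c(x,D)$ as a rapidly convergent sum $\sum c_k(x)\varphi_k(D/\lambda)$, so $c(x,D)$ is bounded on $L^2$. The commutator of $\varphi_k(D/\lambda)$ with a Lipschitz function is $O((1+|k|)/\lambda)$. Thus, if $c,c'$ and their first $x$-derivatives obey the above bounds, then in operator norm
\begin{equation}\label{calc}
c(x,D)^*-\bar c(x,D)=O(\lambda^{-1}),\qquad c(x,D)c'(x,D)-(cc')(x,D)=O(\lambda^{-1}).
\end{equation}
For real $c$ put $\Op(c)=\frac12(c(x,D)+c(x,D)^*)$.

Take real cutoffs $\psi,\chi$ such that $\psi=1$ on $\frac12\le|\xi|\le2$ and is supported in $\frac13\le|\xi|\le3$, while $\chi=1$ on $\frac14\le|\xi|\le4$ and is supported in $\frac18\le|\xi|\le8$. With $|\xi|_g^2=\sum g^{ij}\xi_i\xi_j$, let
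\[
a=\chi(\xi/\lambda)|\xi|_g,\qquad B=\Op\big(\chi(\xi/\lambda)|\xi|_g^{-1}\big),\qquad v_\pm=\tfrac12(v\pm BD_tv).
\]
Then $v=\psi(D/\lambda)(v_++v_-)$ and
\[
2(D_t\mp\Op(a))v_\pm=(1-\Op(a)B)D_tv\pm(BL-\Op(a))v\mp B\Box v .
\]
By \eqref{norm} and \eqref{calc},
\begin{equation}\label{half}
\|v_\pm(t)\|_2+\|(D_t\mp\Op(a))v_\pm(t)\|_2\lesssim1 .
\end{equation}

\subsection{}
Fix an angle $\theta$ with $\theta_0:=\lambda^{-s/(2+s)}\le\theta\le1$, and set
\[
T=\theta^{(2-s)/s},\qquad t_0=(\lambda\theta^2)^{-1},\qquad\delta_1=(\lambda\theta)^{-1},\qquad\delta_2=\theta T .
\]
Note that $\delta_1\le\delta_2\le1$ and $\delta_2^s=\theta^2$. Let $a_j$ be the convolution of $a$ in $x$ with a nonnegative even mollifier at scale $\delta_j$, and let $A=\Op(a_1)$. Then
\begin{equation}\label{trunc}
\|A-\Op(a)\|\lesssim\lambda\delta_1^s=\theta^{-1}\delta_1^{s-1}\le\theta^{-1}\delta_2^{s-1}=T^{-1}.
\end{equation}
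Let $S$ be the class of symbols with $|\partial_x^\beta\partial_\xi^\gamma c|\lesssim(\lambda\theta)^{|\beta|-|\gamma|}$ for all $\beta,\gamma$. The usual bounds for mollified $C^s$ functions give
\begin{equation}\label{symb}
\begin{gathered}
\nabla_\xi(a_1-a_2)\in\theta^2S,\qquad\nabla_x(a_1-a_2)\in\lambda\theta T^{-1}S,\\
\nabla_\xi^2a_2\in\lambda^{-1}S,\qquad\nabla_x\nabla_\xi a_2\in S,\qquad\nabla_x^2a_2\in\lambda T^{-2}S .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:disp}
There is $c_0>0$ such that for $t_0\le|t_1|\le c_0T$ the kernel of $\psi(D/\lambda)e^{-it_1A}\psi(D/\lambda)$ is $O(\lambda^n\theta^{n-1})$.
\end{lem}

\begin{proof}
Taking adjoints, we may assume $t_1>0$. Fix $x'$. A partition of unity in frequency splits $\psi(D/\lambda)\delta_{x'}$ into pieces $f_\nu$ with Fourier supports in boundedly overlapping cubes of side $\lambda\theta$. Pick $\xi_\nu$ in the Fourier support of $f_\nu$, and let $(x_\nu(t),\xi_\nu(t))$ be the Hamiltonian trajectory of $a_2$ starting from $(x',\xi_\nu)$. Let $Y_1,\dots,Y_{2n}$ be the components of
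\[
X=\frac{x-x_\nu(t)}{\theta t_1},\qquad Z=\frac{D-\xi_\nu(t)}{\lambda\theta}.
\]
Call an operator \emph{admissible} if it and each of its iterated commutators with the $Y_l$ has norm $O(1)$. Since $\lambda\theta^2t_1\ge1$, the Calder\'on--Vaillancourt theorem shows that $c(x,D)$ and its adjoint are admissible for $c\in S$.

Put $Y'=\partial_tY+i[A,Y]$. Then
\begin{align*}
X'&=(\theta t_1)^{-1}\Op\big(\nabla_\xi a_1-\nabla_\xi a_2(x_\nu(t),\xi_\nu(t))\big),\\
Z'&=-(\lambda\theta)^{-1}\Op\big(\nabla_xa_1-\nabla_xa_2(x_\nu(t),\xi_\nu(t))\big).
\end{align*}
Write $a_1=(a_1-a_2)+a_2$ and apply Taylor's formula, with integral remainder of first order, to $\nabla a_2$. By \eqref{symb} and $t_1\le T\le1$,
\[
Y_l'=t_1^{-1}\Big(C_{l0}+\sum_kC_{lk}Y_k\Big)
\]
with admissible $C_{lk}$. Let $u_\nu=e^{-itA}f_\nu$, and let $m(t)$ be the sum of the norms $\|Y_{l_1}\cdots Y_{l_k}u_\nu(t)\|_2$ over all words of length $k\le N$. Differentiating $e^{itA}Y_{l_1}\cdots Y_{l_k}u_\nu$ and moving the admissible factors to the left, we get
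\[
m(t)\le m(0)+Ct_1^{-1}\int_0^tm(t')\,dt' .
\]
As $m(0)\lesssim(\lambda\theta)^{n/2}$, Gronwall's inequality and Sobolev embedding at scale $(\lambda\theta)^{-1}$ yield, for every $N$,
\begin{equation}\label{packet}
|u_\nu(t_1,x)|\lesssim(\lambda\theta)^n\Big(1+\frac{|x-x_\nu(t_1)|}{\theta t_1}\Big)^{-N}.
\end{equation}

We next show that the centers separate. For small $c_0$ the trajectories stay in the region where $a_2$ is homogeneous in $\xi$. Using the homogeneous extension of $a_2$, we may take the initial covectors of two trajectories to be unit vectors $\omega,\omega'$. Their differences satisfy
\[
|\Delta\dot x|\lesssim|\Delta x|+|\Delta\xi|,\qquad|\Delta\dot\xi|\lesssim T^{-2}|\Delta x|+|\Delta\xi| .
\]
So for $t\le c_0T$ we have $|\Delta x|\lesssim t|\omega-\omega'|$ and $\Delta\xi=\omega-\omega'+O(c_0|\omega-\omega'|)$. Since $\nabla_\xi^2a_2$ is Lipschitz,
\[
\Delta\dot x=\nabla_\xi a_2(x',\omega)-\nabla_\xi a_2(x',\omega')+O(c_0|\omega-\omega'|).
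\]
The inner product of the main term with $\omega-\omega'$ is $\gtrsim|\omega-\omega'|^2$, because this is true for each norm $|\xi|_g$ and the mollifier is nonnegative. Hence $|\Delta x(t_1)|\gtrsim t_1|\omega-\omega'|$.

It follows that for $k\ge1$ at most $O(k^{n-1}\theta^{-1})$ indices $\nu$ satisfy $|x-x_\nu(t_1)|\le k\theta t_1$. Summing \eqref{packet} gives the bound $O(\lambda^n\theta^{n-1})$, and $\psi(D/\lambda)$ is bounded on $L^\infty$.
\end{proof}

\subsection{}
Let $h_\theta=(\lambda^n\theta^{n-1})^{1/2}$, let $\mathcal I\subset[1,2]$ be an interval of length at most $c_0T$, and let $E\subset\mathcal I\times\R^n$ have finite measure. If $|F|\le1_E$, then
\[
\Big\|\int e^{\pm itA}\psi(D/\lambda)F(t)\,dt\Big\|_2^2\lesssim t_0|E|+h_\theta^2|E|^2 .
\]
To see this, expand the square, and use unitarity where $|t-t'|\le t_0$ and Lemma \ref{lem:disp} elsewhere. By \eqref{half} and \eqref{trunc}, $(D_t\mp A)v_\pm$ is $O(1)$ in $L^1(\mathcal I;L^2)$. Duality and Duhamel's formula therefore give
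\[
\int_E|v|\le C_0\big(t_0|E|+h_\theta^2|E|^2\big)^{1/2}.
\]
If $E$ is the part of $\mathcal I\times\R^n$ where $|v|>2C_0h_\theta$, this forces $h_\theta^2|E|\le t_0$. Summing over $O(1/T)$ intervals,
\[
h_\theta^2\,\big|\{|v|>2C_0h_\theta\}\big|\lesssim\lambda^{-1}\theta^{-(2+s)/s}.
\]
For $q=q_s$ we have $h_\theta^{q-2}=\lambda^{n(q-2)/2}\theta^{(2+s)/s}$, and so
\[
h_\theta^q\,\big|\{|v|>2C_0h_\theta\}\big|\lesssim\lambda^{n(q-2)/2-1}=\lambda^{q\sigma_s(q)}.
\]
By Bernstein's inequality $|v|\lesssim h_1$, so $O(\log\lambda)$ values of $\theta$ cover all heights above $2C_0h_{\theta_0}$. By the $L^2$ bound, the lower heights contribute $O(h_{\theta_0}^{q-2})=O(\lambda^{q\sigma_s(q)})$ to $\int|v|^q$. This proves Proposition \ref{prop:str} and Theorem \ref{thm:pos}.

\section{Approximate solutions}\label{sec:app}

From now on points are written $z=(x,y)\in\R\times\R^{n-1}$, and $z_*=(-\frac34,0)$. Let $N_0=N_0(s)$ be a large constant. Fix a large integer $M$, let $K$ be an integer tending to infinity, and put
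\[
H=100K,\qquad w=K^{-N_0},\qquad W=Kw,\qquad\rho=K^2w,\qquad\lambda=H^Mw^{-3}.
\]
Implicit constants may now depend on $M$. We write $X\lessapprox Y$ if $X\lesssim K^CY$ with an exponent $C=C(n,s)$ \emph{independent of $M$}. Note that $K\le\lambda^{1/M}$ and $\log\lambda\lesssim\log K$. A function is \emph{negligible} if it and its derivatives are $O(\lambda^{-N})$ for every $N$.

Let $\zeta\ge0$ be a smooth radial cutoff, equal to $1$ on the unit ball and supported in the open ball of radius $2$. Fix a nonzero $\beta\ge0$ in $C_c^\infty(1,2)$, and set $G_\tau(v)=e^{-\tau|v|^2/(2\lambda)}$. The \emph{standard pulse} is
\[
\Pi(x,y)=\lambda^{-1/2}W^{-(n-1)/2}\int\beta(\tau/\lambda)e^{i\tau x}G_\tau(y/W)\,d\tau .
\]
It satisfies $\|\Pi\|_2\sim1$ and $\overline{\Pi(-x,y)}=\Pi(x,y)$.

A \emph{device} is a pair $(g,u)$ with the following properties. The matrix $g$ is smooth, $g-I$ is supported in $\{-3\le x\le-\frac18,\ |y|\le2\rho\}$, and $\|g-I\|_{C^s}\lesssim1/K$. The function $u$ has the form
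\[
u(t,z)=\int_\lambda^{2\lambda}e^{-i\tau t}U_\tau(z)\,d\tau,
\]
where $U_\tau$ is supported in $\{-2\le x\le\frac18,\ |y|\le\rho\}$ and its $C^2$ norm is at most a power of $\lambda$. Finally,
\begin{equation}\label{err}
\|\Box u\|_{L^2([-1,1/32]\times\R^n)}\lessapprox\lambda^{2/3}.
\end{equation}

\begin{lem}\label{lem:true}
Let $(g,u)$ be a device, and let $P$ be associated with any $C^s$ matrix that agrees with $g$ on $\{-2\le x\le\frac18,\ |y|\le\rho\}$. Let $\chi\in C_c^\infty(0,\infty)$ be real and equal to $1$ on $[1,2]$. Then
\[
\|u(0)-e^{itP}\chi(P/\lambda)u(t)\|_2\lessapprox\lambda^{-1/3},\qquad-\tfrac78\le t\le0,
\]
with constants that do not depend on the matrix outside that set.
\end{lem}

\begin{proof}
Since $\Box=(P-D_t)(P+D_t)$, we have $(P+D_t)u=k*_t\Box u$, where
\[
k(t)=\frac1{2\pi}\int e^{-i\tau t}\chi(\tau/\lambda)(P+\tau)^{-1}d\tau,\qquad\|k(t)\|_{2\to2}\lesssim(1+\lambda|t|)^{-N}.
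\]
By \eqref{err}, the $L^2$ norm of $(P+D_t)u$ over $-\frac{15}{16}\le t\le\frac1{64}$ is $\lessapprox\lambda^{-1/3}$. Hence $\|u(t')-e^{i(t-t')P}u(t)\|_2\lessapprox\lambda^{-1/3}$ for $t,t'$ in this interval. Now apply $\chi(-D_{t'}/\lambda)$, which fixes $u$ and has a rapidly decaying kernel, and put $t'=0$.
\end{proof}

\begin{prop}\label{prop:dev}
There are devices of each of the following three types.

\emph{(a)} $\|u(0)-\Pi\|_2\lessapprox\lambda^{-1/3}$, and $\|u(t)\|_p\lessapprox\lambda^{-n(1/p-1/2)}$ for $1\le p\le2$ and $|t+\frac34|\le1/\lambda$.

\emph{(b)} $\|u(0)-\Pi\|_2\lessapprox\lambda^{-1/3}$, and $\|u(t)\|_p\lessapprox\lambda^{-d_s(1/p-1/2)}$ for $1\le p\le2$ and $-\frac78\le t\le-\frac34$.

\emph{(c)} $|\langle u(0),\Pi\rangle|\gtrapprox1$, and $\|u(t)\|_\infty\lessapprox1$ for $-\frac78\le t\le-\frac34$.
\end{prop}

We prove (a) and (b) here, and (c) in Section \ref{sec:casc}.

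\subsection{}\label{sub:tools}
Three observations are common to the constructions.

\emph{Cutoffs in $x$.} Each $U_\tau$ is multiplied at the end by a fixed function of $x$ which equals $1$ on $[-\frac32,\frac1{16}]$ and is supported in $[-2,\frac18]$. Our waves are superpositions of terms with phase $\tau(x+o(1))$ and amplitude smooth in $\tau/\lambda$. Integration by parts in $\tau$ shows that $u(t,z)$ is negligible when $|x-t|$ is bounded below by a constant. So this cutoff contributes a negligible amount to \eqref{err}. By Plancherel's theorem in $t$, it is then enough to show that, before this cutoff,
\begin{equation}\label{err2}
\|(L-\tau^2)U_\tau\|_{L^2(-2\le x\le1/8)}\lessapprox\lambda^{1/6}.
\end{equation}

\emph{Changes of variables.} Let $\Psi=(r,v)$ be coordinates with Jacobian $J$, let $\tilde g$ be a matrix in these coordinates with operator $\tilde L$, and let $g=(D\Psi)^{-1}(\tilde g\circ\Psi)(D\Psi)^{-T}$. If $U=J^{1/2}\,\tilde U\circ\Psi$, the product rule gives
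\begin{equation}\label{conj}
LU=J^{1/2}(\tilde L\tilde U)\circ\Psi+\big(J^{-1/2}LJ^{1/2}\big)U .
\end{equation}
In every use below, $g$ has bounded Lipschitz norm and the first two derivatives of $\log J$ are $\lessapprox1$. So the last coefficient is $\lessapprox1$.

\emph{Telescopes.} Let $h>0$ be monotone, and suppose that $\kappa=h'/h$ satisfies $|\kappa^{(i)}|\lesssim K^{3+2i}$. On $|y|\le2\rho$ take
\begin{equation}\label{tele}
r=x+\tfrac12\kappa(x)|y|^2,\qquad v=y/h(x),\qquad\tilde g=\diag\big(1,h(r)^{-2}I\big).
\end{equation}
Then $J=h(x)^{1-n}(1+(\frac12\kappa'+\kappa^2)|y|^2)$, and $g^{-1}$ is the quadratic form
\[
\big((1+\tfrac12\kappa'|y|^2)\,dx+\kappa\,y\cdot dy\big)^2+\frac{h(r)^2}{h(x)^2}\,|dy-\kappa y\,dx|^2 .
\]
The terms linear in $y$ cancel. Thus $g-I$ vanishes to second order on $y=0$, and it vanishes identically outside the support of $\kappa$. Replacing $g$ by $I+\zeta(y/\rho)(g-I)$, we obtain
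\begin{equation}\label{small}
\|g-I\|_\infty\lesssim K^{C_1}w^2,\qquad\|g-I\|_{C^2}\lesssim K^{C_1},
\end{equation}
with an absolute constant $C_1$. By interpolation, \eqref{small} implies $\|g-I\|_{C^s}\lesssim K^{C_1}w^{2-s}$, which is at most $1/K$ for large $N_0$. This is where $s<2$ is needed.

\subsection{}
We construct (b). Let $h_0=K\lambda^{-2/(2+s)}$, so that $h_0\le W$. Let $h$ increase from $h_0$ on $x\le-\frac12$ to $W$ on $x\ge-\frac38$, with all derivatives of $\log h$ of size $O(\log\lambda)$. Use the telescope \eqref{tele}, but replace the first entry of $\tilde g$ by $1+Q$, where
\[
Q=\zeta_1(r)\,\zeta(v/\log\lambda)\,Q_0,\qquad Q_0=\frac{|v|^2}{\lambda^2h(r)^2}.
\]
Here $\zeta_1=1$ on $[-\frac52,-\frac13]$, and $\zeta_1$ is supported in $[-\frac{11}4,-\frac14]$. Up to powers of $\log\lambda$, the resulting change in $g$ has supremum norm $O(\lambda^{-2}h_0^{-2})$ and $C^2$ norm $O(\lambda^{-2}h_0^{-4})$. Since $\lambda^{-2}h_0^{-2-s}=K^{-2-s}$, its $C^s$ norm is $O(1/K)$. Define
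\[
\tilde U_\tau=\lambda^{-1/2}\beta(\tau/\lambda)e^{i\tau r-i\Theta(r)}G_\tau(v),\qquad\Theta(r)=\int_0^r\frac{n-1}{2\lambda h^2}.
\]
A direct computation shows that $(\tilde L-\tau^2)\tilde U_\tau$ equals $\tilde U_\tau$ times
\[
(Q-Q_0)\tau^2+(1+Q)(\Theta'^2+i\Theta'')-2\tau Q\Theta'-i(\tau-\Theta')\partial_rQ .
\]
The function $\tilde U_\tau$ is negligible for $|v|\ge\log\lambda$, so we may cut $U_\tau$ off to $|y|\le\rho$. For $|v|\le\log\lambda$ and $r\ge-\frac52$, the first term is nonzero only where $h=W$, and there it is $\lessapprox1$. The quantities $\Theta'$, $\Theta''$, $\tau Q$ and $\tau\partial_rQ$ are $\lessapprox\lambda^{-1}h_0^{-2}\le\lambda^{1/3}$, because $s\ge1$. The displayed factor is therefore $\lessapprox\lambda^{2/3}$. As $\|U_\tau\|_2\lesssim\lambda^{-1/2}$, \eqref{conj} gives \eqref{err2}.

Near $x=0$ we have $u(0)=e^{-i\Theta(x)}\Pi$ up to a negligible function, with $|\Theta|\lessapprox1/\lambda$. Both $u(0)$ and $\Pi$ are negligible elsewhere. For $-\frac78\le t\le-\frac34$, again up to a negligible function,
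\[
|u(t,z)|\lesssim\lambda^{1/2}h_0^{-(n-1)/2}\big(1+\lambda|x-t|+|y|/h_0\big)^{-N}.
\]
Since $\lambda^{-1}h_0^{n-1}=K^{n-1}\lambda^{-d_s}$, this proves (b).

\subsection{}
We construct (a). Let $h/W$ be a fixed smooth nondecreasing function on $x>-\frac34$, equal to $x+\frac34$ for $x\le-\frac12$ and to $1$ for $x\ge-\frac14$. Let $\zeta_2(x)$ pass from $1$ on $x\le-\frac12$ to $0$ on $x\ge-\frac14$. For $x\ge-\frac58$ use the coordinates $v=y/h(x)$ and
\[
r=x+\tfrac12\kappa(x)|y|^2+\zeta_2(x)\Big(|z-z_*|-\big(x+\tfrac34\big)-\frac{|y|^2}{2(x+\frac34)}\Big).
\]
The last term is $O(|y|^4)$. Let $\tilde g=\diag(1,(\nabla v_i\cdot\nabla v_j)_{ij})$, where the gradients are Euclidean. Then $g$ does not depend on $W$. Since $|\nabla r|^2=1+O(|y|^2)$ and $h\nabla r\cdot\nabla v_i=O(|y|^3)$, the matrix $g-I$ vanishes to second order on $y=0$. For $x\le-\frac12$ and for $x\ge-\frac14$ we have $|\nabla r|=1$ and $\nabla r\cdot\nabla v_i=0$, so $g=I$ there. We extend $g$ by $I$ to the left and cut it off as before, so that \eqref{small} holds.

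Take $\tilde U_\tau=\lambda^{-1/2}\beta(\tau/\lambda)e^{i\tau r}G_\tau(v)\zeta(v/\log\lambda)$. Only derivatives in $v$ contribute to $(\tilde L-\tau^2)\tilde U_\tau$, so $(L-\tau^2)U_\tau$ is $\lessapprox\lambda^{-1/2}$. On $-\frac58\le x\le-\frac12$, writing $z-z_*=\varrho\omega$ with $|\omega|=1$, we have
\[
U_\tau=\lambda^{-1/2}\beta(\tau/\lambda)e^{i\tau(\varrho-3/4)}\varrho^{-(n-1)/2}F_\tau(\omega).
\]
The function $F_\tau$ is supported in $|\omega-e_1|\lesssim W\log\lambda$, and its derivatives of order $i$ in $(\omega,\tau/\lambda)$ are $O(W^{-(n-1)/2-i})$. By stationary phase, $U_\tau$ is the leading term of the exact Euclidean solution
\[
\lambda^{-1/2}\beta(\tau/\lambda)\Big(\frac{i\tau}{2\pi}\Big)^{(n-1)/2}\int_{S^{n-1}}F_\tau(\omega')e^{i\tau(\omega'\cdot(z-z_*)-3/4)}\,d\omega' .
\]
The difference is $\lessapprox\lambda^{-3/2}$, and its gradient is $\lessapprox\lambda^{-1/2}$. We glue the two functions by a cutoff in $-\frac58\le x\le-\frac12$, and use the exact solution to the left. The latter is negligible for $|y|\ge\rho/2$ and $|x|\le2$, by integration by parts in $\omega'$, so it may be cut off to $|y|\le\rho$. This gives \eqref{err2}.

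The function $u(0)-\Pi$ is negligible. For $|t+\frac34|\le1/\lambda$, the contribution of the exact solution to $u(t)$ is a Fourier integral in the variable $\tau\omega'/\lambda$, so
\[
|u(t,z)|\lessapprox\lambda^{n/2}(1+\lambda|z-z_*|)^{-n-1}.
\]
This proves (a).

\section{A cascade of lenses}\label{sec:casc}

We now prove Proposition \ref{prop:dev}(c). The construction takes place in a plane. In this section $y$ is the first transverse coordinate, $z=(x,y)$, and $y'\in\R^{n-2}$ denotes the remaining coordinates, which are absent if $n=2$. Put $e(\omega)=(\cos\omega,\sin\omega)$, $e^\perp(\omega)=(-\sin\omega,\cos\omega)$ and
\[
\ell=\frac1{4M},\qquad y_k=4kw,\qquad\theta_k=\arctan(y_k/\ell),\qquad1\le k\le K .
\]

\subsection{}
Starting from $x=-\frac34$ and moving to the right, lay down $M$ consecutive stages. Each stage consists of three vertical strips, in this order: a \emph{gap} of width $\ell$, a \emph{lens} of width $K^{-2}$ and a \emph{telescope} of width $K^{-2}$. The last stage ends before $x=-\frac14$. We count everything to the left of the first lens as the first gap, and everything to the right of the last telescope as the gap of stage $M+1$.

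In the gaps $g=I$. In a telescope we use the planar case of \eqref{tele}, with $h$ decreasing from $1$ to $1/H$ and constant near both ends. In the $j$th lens, $g^{-1}$ is the form
\[
(1+b(x)V_j(y))^2dx^2+dy^2,\qquad V_j(y)=\sum_{k=1}^K\zeta\Big(\frac{y-y_k}w\Big)\big(d_{jk}-\theta_k(y-y_k)\big).
\]
Here $b\ge0$ is a bump of integral $1$ adapted to the middle third of the strip. The \emph{delays} $d_{jk}\in[0,w^2]$ will be chosen below. We have $|V_j^{(i)}|\lesssim Kw^{2-i}$. We extend $g$ by the identity in the $y'$ directions, and multiply $g-I$ by $\zeta((y,y')/\rho)$. Then \eqref{small} holds.

On the $k$th \emph{facet} $|y-y_k|\le w$, the metric of a lens is flat. Indeed, let
\[
\vartheta(x)=\theta_k\int_{-\infty}^xb,\qquad\Gamma'=(1+d_{jk}b)\,e(\vartheta),\qquad\Psi(x,y)=\Gamma(x)+(y-y_k)\,e^\perp(\vartheta(x)),
\]
with $\Gamma(x)=(x,y_k)$ to the left of the support of $b$. Then $\partial_x\Psi=(1+bV_j)e(\vartheta)$ and $\partial_y\Psi=e^\perp(\vartheta)$, so $\tilde g=I$ in the coordinates $\Psi$. This map is the identity to the left of the support of $b$, and a rigid motion to the right. Hence the plane wave $e^{i\tau z\cdot e(\omega)}$ continues through the facet as $J^{1/2}e^{i\tau\Psi(z)\cdot e(\omega)}$. It emerges as a plane wave with phase $\tau$ times
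\begin{equation}\label{delay}
z\cdot e(\omega-\theta_k)+d_{jk}\int b\cos(\vartheta-\omega)\,dx+c_{jk}(\omega),
\end{equation}
where $c_{jk}$ does not depend on the delays.

A plane wave which enters a telescope in the direction $\omega$ continues, with $\xi=\sin\omega$, as a multiple of
\[
\tilde U=B(r)\exp\Big(i\tau\Big(v\xi+\int^r\sqrt{1-\xi^2/h^2}\Big)\Big),\qquad B=(1-\xi^2/h^2)^{-1/4}.
\]
We will always have $H|\xi|\ll1$. Then $(\tilde L-\tau^2)\tilde U=-(B''/B)\tilde U$ and $|B''/B|\lessapprox1$. The wave emerges as a plane wave of direction $\arcsin(H\xi)$, with its amplitude multiplied by a number comparable to $H^{1/2}$.

\subsection{}
A \emph{route} is a word $m=(m_1,\dots,m_M)\in\{1,\dots,K\}^M$. Given a route and $|\eta|\le w$, define directions backwards by
\[
\omega_{M+1}=\eta,\qquad\omega_j=\theta_{m_j}+\arcsin(H^{-1}\sin\omega_{j+1}).
\]
These do not depend on the delays. By downward induction, for $j\le M$ and $i\ge1$,
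\begin{equation}\label{dir}
\begin{gathered}
|\omega_j|\le8Kw/\ell,\qquad|\ell\tan\omega_j-y_{m_j}|\le w/10,\\
\partial_\eta\omega_j\sim H^{j-1-M},\qquad|\partial_\eta^i\omega_j|\lesssim H^{j-1-M}.
\end{gathered}
\end{equation}
Let $\Omega_m$ be the rectangle $|x|\le2$, $|y|\le\rho/2$, with the points $|y-y_{m_j}|>w$ removed from the middle third of the $j$th lens, for each $j$. Continue the wave $e^{i\tau(z-z_*)\cdot e(\omega_1)}$ from the first gap through the facets $m_1,\dots,m_M$ and the telescopes. We obtain a smooth function
\[
B_m(z,\eta)\,e^{i\tau\phi_m(z,\eta)},\qquad z\in\Omega_m,
\]
with $B_m>0$. In the $j$th gap it is a plane wave of direction $\omega_j$. In the last gap,
\[
B_m=B_m(\eta)\sim H^{M/2},\qquad\phi_m=z\cdot e(\eta)+\psi_m(\eta).
\]
Put $T_m=\psi_m(0)$. Since $\nabla_z\phi_m=e_1+o(1)$, we have $\phi_m-T_m=x+o(1)$ on $\Omega_m$. The explicit formulas and \eqref{dir} show that in stage $j$, for $i\ge1$,
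\begin{equation}\label{phase}
\partial_y\partial_\eta\phi_m\gtrsim H^{j-1-M},\qquad|\partial_\eta^i\phi_m|\lesssim H^{j-M},\qquad|\partial_\eta^{i-1}B_m|\lesssim H^{j/2}.
\end{equation}

\begin{lem}\label{lem:beam}
We have $|\psi_m'|\lesssim w$. The beam
\[
E_{m,\tau}(z)=\int\zeta(2\eta/w)\,B_m(z,\eta)\,e^{i\tau(\phi_m(z,\eta)-T_m)}\,d\eta,\qquad z\in\Omega_m,
\]
is negligible where $|y|\ge\rho/4$, and in the $j$th lens where $|y-y_{m_j}|\ge w/2$.
\end{lem}

\begin{proof}
Fix $\eta$. By \eqref{phase} the zero set of $\partial_\eta\phi_m$ is a graph over $x$. It passes through $z_*$, and in the $j$th gap it is a line of direction $\omega_j$. Suppose that it has $|y|\le w/8$ at the start of stage $j$. By \eqref{dir} it enters the lens within $w/4$ of $y_{m_j}$. Inside the lens its slope is $O(Kw)$, so it moves by only $O(w/K)$. In the telescope it satisfies
\[
\frac{dv}{dr}=\frac{\xi}{h^2\sqrt{1-\xi^2/h^2}},\qquad|\xi|\lesssim w,
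\]
so $v$ changes by $O(wH^2K^{-2})=O(w)$. It therefore leaves the stage with $|y|=|v|/H\le(4K+O(1))w/H\le w/8$. By induction these bounds hold in every stage. The curve has $|y|\lesssim Kw$ throughout and $|y|\lesssim w$ at $x=0$. The last bound gives $|\psi_m'|\lesssim w$.

At a point of stage $j$ in either of the two regions in the statement, \eqref{phase} now gives $|\partial_\eta\phi_m|\gtrsim H^{j-1-M}w$ for every $\eta$. Each integration by parts in $\eta$ gains a factor
\[
O\Big(\frac{1}{\lambda H^{j-1-M}w}\cdot\frac Hw\Big)=O(Hw)=O(1/K).\qedhere
\]
\end{proof}

Choose a cutoff $\zeta_m(z)$, with polynomially bounded derivatives, which vanishes near the removed parts of the lenses. It is to equal $1$ except in the lenses, and in the $j$th lens wherever $|y-y_{m_j}|\le w/2$. Define
\[
U_\tau=\lambda^{-1}\beta(\tau/\lambda)\,\zeta(4y/\rho)\,\zeta(4y'/\rho)\sum_m\zeta_mE_{m,\tau}.
\]

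We verify \eqref{err2}. Derivatives of $\zeta_m$ and $\zeta(4y/\rho)$ give negligible terms, by Lemma \ref{lem:beam}. The remaining errors for a route $m$ come from $\Delta_{y'}\zeta(4y'/\rho)$, from the last term of \eqref{conj}, and from $B''/B$. In the coordinates $(r,v)$ of a strip of stage $j$, each of them is a function of size $\lessapprox1$ times an integral
\[
J^{1/2}\int c(r,\eta)e^{i\tau v\xi(\eta)}\,d\eta,\qquad|c|\lessapprox H^{j/2},\quad\xi'(\eta)\sim H^{j-1-M}.
\]
By Plancherel's theorem in $v$, its squared $L^2$ norm is $\lessapprox H^M/\lambda\le1$. There are $K^M\le\lambda$ routes, so the left side of \eqref{err2} is $\lessapprox1$. Thus $(g,u)$ is a device, whatever the delays are.

\subsection{}
The beams add up coherently at time zero. Indeed, $\Pi$ is negligible outside the part of the last gap where all the cutoffs equal $1$. So, up to a negligible error, $\langle u(0),\Pi\rangle$ equals
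\[
\lambda^{-1}\sum_m\iint\beta(\tau/\lambda)\zeta(2\eta/w)B_m(\eta)\,e^{i\tau(\psi_m(\eta)-\psi_m(0))}\,\widehat\Pi(\tau e(\eta),0)\,d\eta\,d\tau,
\]
where
\[
\widehat\Pi(\xi_1,\xi')=c_n\lambda^{-1/2}\Big(\frac{\lambda W}{\xi_1}\Big)^{(n-1)/2}\beta(\xi_1/\lambda)\,e^{-\lambda W^2|\xi'|^2/(2\xi_1)}\ge0 .
\]
Only $|\eta|\le(\log\lambda)/(\lambda W)$ matters. There the phase is $O(w\log\lambda/W)=o(1)$, by Lemma \ref{lem:beam}. Taking real parts and using $K^M\sim H^M=\lambda w^3$, we obtain
\[
|\langle u(0),\Pi\rangle|\gtrsim K^MH^{M/2}\lambda^{-3/2}W^{(n-3)/2}\gtrapprox1 .
\]

\subsection{}
It remains to choose the delays so that the incoming pulses hardly overlap. Let $-\frac78\le t\le-\frac34$. Then $u(t)$ is negligible outside the first gap. In that gap the contribution of a route $m$ is $O(1)$. As $\omega_1$ varies by only $O(wH^{-M})$ with $\eta$, integration by parts in $\tau$ shows that this contribution is negligible unless
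\begin{equation}\label{slab}
|(z-z_*)\cdot e_m-t-T_m|\le H^{-M}=w^{-3}/\lambda,\qquad e_m:=e(\omega_1|_{\eta=0}).
\end{equation}

\begin{lem}\label{lem:rand}
There is $R=R(M)$ with the following property. For large $K$ the delays can be chosen so that, whenever $|z|,|t|\le4$, at most $2^R$ routes satisfy $|(z-z_*)\cdot e_m-t-T_m|\le1/\lambda$.
\end{lem}

\begin{proof}
Choose the $d_{jk}$ independently and uniformly in $[0,w^2]$. The vectors $e_m$ are not random. By \eqref{delay},
\[
T_m=c_m+\sum_{j=1}^M\big(1+O(K^2w^2)\big)\,d_{jm_j},
\]
where $c_m$ and the coefficients are not random either. Identify $m$ with the vector in $\{0,1\}^{M\times K}$ which has ones at the places $(j,m_j)$. If $R$ routes are linearly independent, then for large $K$ the linear part of the corresponding $R$ functions $T_m$ has an $R\times R$ minor of modulus at least $1/2$. The probability that these $T_m$ lie in prescribed intervals of length $O(1/\lambda)$ is therefore $O((\lambda w^2)^{-R})$.

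There are at most $K^{MR}\le(\lambda w^3)^R$ choices of routes, and a $1/\lambda$-net of pairs $(z,t)$ has $O(\lambda^3)$ points. So the probability that $R$ independent routes satisfy the inequality at some $(z,t)$ is $O(\lambda^3w^R)$. This tends to zero if $R$ is large in terms of $M$. Finally, a subspace of dimension less than $R$ is a graph over fewer than $R$ coordinates, so it contains at most $2^R$ vectors with entries $0$ and $1$.
\end{proof}

Apply the lemma at $O(w^{-3})$ translates of $t$. It shows that at each point only $O(w^{-3})$ routes satisfy \eqref{slab}. Hence $\|u(t)\|_\infty\lesssim w^{-3}\lessapprox1$, and Proposition \ref{prop:dev} is proved.

\section{Proof of Theorem \ref{thm:neg}.}

\subsection{}
Take two devices $(g_1,u_1)$ and $(g_2,u_2)$ from Proposition \ref{prop:dev}, with the same $M$ and $K$, not both of type (c). Place the first as it stands, and reflect the second in the hyperplane $x=0$. The two perturbations of $I$ have disjoint supports. Let $P$ be associated with any $C^s$ matrix that agrees with the combined matrix on the tube $\{|x|\le3,\ |y|\le2\rho\}$. Put
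\[
f=u_1(-\tfrac34),\qquad\tilde u(t,x,y)=\overline{u_2(-t,-x,y)}.
\]
By Lemma \ref{lem:true}, for $0\le t\le\frac78$ we have
\[
u_1(0)=e^{-\frac34iP}\chi(P/\lambda)f,\qquad\tilde u(0)=e^{itP}\chi(P/\lambda)\tilde u(t),
\]
up to errors $\lessapprox\lambda^{-1/3}$ in $L^2$. Both $u_1(0)$ and $\tilde u(0)$ have $L^2$ norm $\lessapprox1$; for type (c) this follows from Lemma \ref{lem:true} and the $L^\infty$ bound. One of them is within $\lessapprox\lambda^{-1/3}$ of $\Pi$, and the other has inner product $\gtrapprox1$ with $\Pi$ in modulus. Since $K\le\lambda^{1/M}$, the errors are harmless when $M$ is large in terms of $n$ and $s$. Hence
\begin{equation}\label{pair}
\big|\big\langle e^{-i(t+\frac34)P}\chi^2(P/\lambda)f,\ \tilde u(t)\big\rangle\big|\gtrapprox1,\qquad\tfrac58\le t\le\tfrac78 .
\end{equation}

Suppose that $\LS(p\to q;\alpha)$ holds. By complex conjugation and \eqref{ker},
\[
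\|e^{-itP}\chi^2(P/\lambda)f\|_{L^q([1,2]\times\R^n)}\le C\lambda^\alpha\|f\|_p .
\]
Take the first device of type (a) if $p\le2$ and of type (c) if $p>2$. In both cases
\[
\|f\|_p\lessapprox\lambda^{-n\max\{0,1/p-1/2\}}.
\]
If $q\ge2$, take the second device of type (a) or of type (b). H\"older's inequality in \eqref{pair} bounds the $L^q$ norm from below, in the sense of $\gtrapprox$, by $\lambda^{n(1/2-1/q)-1/q}$ or by $\lambda^{d_s(1/2-1/q)}$ respectively. If $q<2$, then $p<2$, so we may take the second device of type (c), and the lower bound is $1$. For a suitable pair of types we conclude that
\begin{equation}\label{final}
C\lambda^\alpha\gtrapprox\lambda^{\alpha_s(p,q)}.
\end{equation}

\subsection{}
We assemble one matrix which contains all these configurations. For each large $M$ and each of the eight allowed pairs of types, choose $K$ so large that the constants depending on $M$ are at most $K$. We may also arrange that the radii $\rho$ and the $C^s$ norms of the perturbations have arbitrarily small sums. Translate the tubes in $y$ so that they are disjoint and accumulate only at the segment $\{|x|\le3,\ y=0\}$. Let $g$ be $I$ plus the sum of all the perturbations. This matrix has the regularity and support stated in Theorem \ref{thm:neg}.

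If $\LS(p\to q;\alpha)$ holds for $g$, then \eqref{final} gives
\[
C\lambda^\alpha\ge\lambda^{\alpha_s(p,q)-C'/M}
\]
along a sequence on which both $M$ and $\lambda$ tend to infinity. Here $C$ is fixed and $C'=C'(n,s)$. Therefore $\alpha\ge\alpha_s(p,q)$, and Theorem \ref{thm:neg} follows.

Corollary \ref{cor}(i) is the case $p=q$ of the two theorems. For (ii), repeat the assembly with exponents $s_k\uparrow2$, with integers $M_k$ such that $C'(n,s_k)/M_k\to0$, and with perturbations of $C^{s_k}$ norm at most $2^{-k}$. Each perturbation is smooth, so the sum belongs to every $C^s$ with $s<2$. The argument above shows that $\alpha\ge\alpha_2(p,q)$ is necessary, and Theorem \ref{thm:pos} shows that $\alpha>\alpha_2(p,q)$ is sufficient.

\end{document}
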